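\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title{\bf Instanton Calculus and Glueball Resolvent\\ at All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the glueball resolvent of ${\cal N}=1$ $U(N)$ gauge theory by instanton calculus, to all orders in the $\Omega$-background parameter and for every breaking pattern $U(N)\to\prod_iU(N_i)$. A tree-level prepotential $t\int W$ leaves the planar resolvent unchanged and makes each higher genus coefficient a rational function of $t$. Its value at $t=0$ is the $\Omega$-background correction studied by Kanno and Moriyama. Its leading term at $t=\infty$ is the correction of the same genus in the multi-cut Dijkgraaf--Vafa matrix model. This gives the missing relation between the two genus expansions, in the form of a finite formula at each genus. In the same limit the higher genus terms of the microscopic superpotential become the graviphoton corrections of Ooguri and Vafa.
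\end{abstract}

\section{Introduction}

Supersymmetry often allows one observable to be computed in two unrelated ways. For $U(N)$ gauge theory with an adjoint field and a superpotential $W$, the microscopic way is Nekrasov's sum over instantons \cite{N,NO}, adapted to ${\cal N}=1$ in \cite{FMPT}. The macroscopic way is the matrix model of Dijkgraaf and Vafa \cite{DV}, whose planar loop equation is the generalized Konishi anomaly \cite{CDSW}. Each has a genus expansion, the first in the $\Omega$-background parameter $\hbar$ and the second in the matrix model coupling $g_s$.

At genus zero the two agree. Kanno and Moriyama \cite{KM} showed this for the glueball resolvent in the maximally confining phase by summing over Young diagrams exactly. Ferrari \cite{Fer} showed it in all vacua, also in the presence of a tree-level prepotential. Beyond genus zero the picture has been different. The genus one free energies were matched in \cite{KMT,DST}, but the comparison did not extend to higher genus. For the resolvent the agreement fails already at genus one. With a Gaussian superpotential the two corrections found in \cite{KM} are proportional to
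\begin{align}
\frac{x^2+2q}{(x^2-4q)^{5/2}}\quad\text{(instantons)}~,\qquad
\frac{1}{(x^2-4q)^{5/2}}\quad\text{(matrix model)}~.\label{puzzle}
\end{align}
The authors of \cite{KM} expected the two expansions to be related, perhaps by a change of variables, and left the problem open.

In this paper we find the relation, at every genus and for any number of cuts. It has two ingredients. The first is a change of variables: the superpotential and the resolvent are transformed by the operator $\sinh(\hbar\partial/2)/(\hbar\partial/2)$. The second is a prepotential $tV$ with $V'=W$. This is the relation between prepotential and superpotential in theories with spontaneously broken ${\cal N}=2$ supersymmetry, where $1/t$ is the magnetic Fayet--Iliopoulos parameter \cite{IM}. Let $R_g(x;t)$ be the coefficient of $\hbar^{2g}$ in the transformed glueball resolvent, and let $\rho_g(x)$ be the genus $g$ resolvent of the matrix model. We show that $R_g$ is rational in $t$, with explicitly known poles, and that
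\begin{align}
\lim_{t\to\infty}t^{2g}R_g(x;t)=-2\rho_g(x)~.\label{main}
\end{align}
Thus the two expressions in \eqref{puzzle} come from the two ends of one rational function, and $g_s=\hbar/t$. Rationality also lets us remove the limit and express $\rho_g$ through finitely many correlators of the theory at $t=0$.

The closest earlier result at all genera is due to Dubrovin \cite{Du}, with a direct proof in \cite{Ya}. It states that the free energies of the one-cut matrix model are those of the Gromov--Witten theory of ${\bf P}^1$, evaluated on a different solution of the dispersionless Toda hierarchy. It does not concern glueball operators or several cuts. Our main tool is the topological recursion \cite{EO}. Its application to sums over partitions goes back to \cite{E08,KS}, and for a single Plancherel partition it is the Norbury--Scott conjecture \cite{NS}, proved in \cite{DOSS}. We derive the version we need, so that the argument is complete. What we claim as new is \eqref{main} and its consequences \eqref{finite} and \eqref{OV}.

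Section 2 sets up the instanton sum and states the results precisely. Section 3 computes the scalar correlation functions. We turn to the glueball resolvent in section 4, starting with the example \eqref{puzzle}, and to the superpotential in section 5.

\section{Review of instanton calculus}

\subsection{The sum over Young diagrams}

We put $\sh(\alpha)=e^{\alpha/2}-e^{-\alpha/2}$ and introduce the averaging operator
\begin{align}
\A_\delta f(x)=\frac1\delta\int_{x-\delta/2}^{x+\delta/2}f(x')\,dx'
=\frac{\sh(\delta\partial_x)}{\delta\partial_x}f(x)~,\qquad \A:=\A_\hbar~.
\end{align}
It is familiar from the completed cycles of \cite{OP}. Its inverse is understood as a power series in $\delta$.

A colour with Coulomb parameter $a$ and Young diagram $Y$ contributes $e^{ua}\bigl(1+\sh^2(u\hbar)\sum_{\square\in Y}e^{u\hbar c(\square)}\bigr)$ to $\Tr e^{u\varphi}$, where $c(\square)$ is the content. Each ordered pair of distinct colours contributes the factor $\exp(-\Tr\Tr'\gamma_\hbar(\varphi-\varphi'))$ to the weight, with $\hbar^2\A^2\gamma_\hbar''(x)=\log(x/\Lambda)$ \cite{NO}.

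In a vacuum with unbroken group $\prod_{i=1}^rU(N_i)$ the monopoles of each $SU(N_i)$ are massless. We therefore use the magnetic description of these factors, which is the dual partition function of \cite{NO} at vanishing dual periods. That is, we give the $i$-th group of colours the Coulomb parameters
\[
a_i+\hbar\Bigl(p_l+\frac{2l-N_i-1}{2N_i}\Bigr)~,\qquad l=1,\dots,N_i~,
\]
and sum over integers $p_l$ with $\sum_lp_l=0$. These integers and the $N_i$ diagrams are the core and the quotient of a single diagram $Y_i$. By \cite{NO} (see also \cite[section 3.3]{Ok}), the $U(N_i)$ weight becomes a constant times $(\Lambda/\hbar_i)^{2|Y_i|}h(Y_i)^{-2}$. Here $\hbar_i=\hbar/N_i$ and $h(Y)$ is the product of the hook lengths.

We identify a box of $Y_i$ with its position $b=a_i+\hbar_ic(\square)$ and write $\A_i=\A_{\hbar_i}$. The traces then take the form
\begin{align}
\Tr(\A^{-1}f)(\varphi)=\sum_i\Bigl(N_i\A_i^{-1}f(a_i)+\hbar\hbar_i\sum_{b\in Y_i}\A_if''(b)\Bigr)~.\label{trace}
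\end{align}
They are generated by $J(x):=\A^{-1}\Tr\log(x-\varphi)=\sum_iJ_i(x)$, where
\begin{align}
J_i(x)=N_i\A_i^{-1}\log(x-a_i)-\sum_{b\in Y_i}\frac{\hbar\hbar_i}{(x-b)^2-\hbar_i^2/4}~.\label{J}
\end{align}

Let $U$ be a polynomial, which will be the matrix model potential. We take
\begin{align}
W=\A^{-1}U~,\qquad V'=W~,
\end{align}
and insert $\exp(-t\,\Tr V(\varphi)/\hbar^2)$ as in \cite{MN,Fer}. By \eqref{trace}, when a box $b$ is added to $Y_i$, the $j$-th group ($j\ne i$) contributes a constant times $\exp(-2\A_iJ_j(b)/N_i)$. Absorbing the constants into couplings $q_i$, we arrive at the weight
\begin{align}
\prod_i\Biggl[\frac{(q_i/\hbar_i^2)^{|Y_i|}}{h(Y_i)^2}\prod_{b\in Y_i}e^{-\A_iv_i(b)/N_i}\Biggr]
\prod_{i<j}\prod_{\substack{b\in Y_i\\ b'\in Y_j}}
\Biggl[\frac{4(b-b')^2-(\hbar_i-\hbar_j)^2}{4(b-b')^2-(\hbar_i+\hbar_j)^2}\Biggr]^2,\label{weight}
\end{align}
where $v_i(x)=tU'(x)+2\sum_{j\ne i}N_j\A_j^{-1}\log(x-a_j)$, with fixed branches of the logarithms. The gauge theory has $q_i^{N_i}=q$, but we keep the $q_i$ independent. For $N_i=1$ this is Nekrasov's weight, and for $N=1$, $t=0$ it is the Plancherel weight of \cite{KM}. Averages are expanded first in the $q_i$ and then in $\hbar$.

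The glueball operators are given by \cite{FMPT,KM,Fer}
\begin{align}
\langle\Tr\lambda^\alpha\lambda_\alpha f''(\varphi)\rangle
=-\frac2{\hbar^2}\langle\Tr W(\varphi)\,\Tr f(\varphi)\rangle_{\rm conn}~.\label{glue}
\end{align}
Equations \eqref{trace}, \eqref{weight} and \eqref{glue} are the physical input, and we take them as definitions from now on. We study
\begin{align}
R(x):=\A^{-1}\Bigl\langle\Tr\frac{\lambda^\alpha\lambda_\alpha}{x-\varphi}\Bigr\rangle=\sum_g\hbar^{2g}R_g(x;t)~,\qquad
\langle\Tr W(\varphi)\rangle=\sum_g\hbar^{2g}{\cal W}_g(t)~.
\end{align}
The existence of these expansions is shown in section 3.1.

\subsection{The matrix model}

Choose nondegenerate critical points $c_1,\dots,c_r$ of $U$ and small disjoint closed discs $D_i$ centred at them, with boundaries $C_i$. Below, $\oint_C$ means the sum of the integrals over all $C_i$. Expand the matrix integral $Z=\int dM\,e^{-\tr U(M)/g_s}$ with $S_i/g_s$ eigenvalues at $c_i$, where the $S_i$ are small and nonzero. Write
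\[
g_s\langle\tr(x-M)^{-1}\rangle=\sum_gg_s^{2g}\rho_g(x)~,\qquad -\log Z=\sum_gg_s^{2g-2}{\cal F}_g~.
\]
The planar solution is
\begin{align}
\rho_0=\tfrac12U'-y_M~,\quad y_M=\tfrac12H(x)\sqrt{Q(x)}~,\quad Q=\prod_i(x-e_i^+)(x-e_i^-)~,
\end{align}
with $H$ a polynomial and $\oint_{C_i}\rho_0\,dx=2\pi iS_i$. As $S\to0$ we have $e_i^\pm\to c_i$, $\rho_0\to0$ on $C$, and $H(e_i^\pm)$ stays away from zero.

Let $\Sigma$ be the double cover defined by $\sqrt Q$, let $\sigma$ be its involution, and let $e$ run over its $2r$ ramification points. Let $B$ be the Bergman kernel with vanishing periods on the $C_i$. Suppose that $dy$ is odd under $\sigma$, and is regular and nonzero at each $e$. The topological recursion starts from $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$ and defines
\begin{align}
\omega_{g,n+1}(z_0,I)=\sum_e\Res_{z=e}\frac{\int_{\sigma z}^zB(z_0,\cdot)}{2(y(z)-y(\sigma z))dx}
\Bigl[&\omega_{g-1,n+2}(z,\sigma z,I)\nonumber\\
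&+{\sum}'\omega_{g_1,1+|I_1|}(z,I_1)\,\omega_{g_2,1+|I_2|}(\sigma z,I_2)\Bigr]~.\label{TR}
\end{align}
The sum runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, omitting terms with $\omega_{0,1}$.

We use the following properties \cite{EO,BEO}. For $2g-2+n>0$, $\omega_{g,n}$ is symmetric and odd in each variable. It has poles only at the $e$, no residues, and no periods on the $C_i$. Moreover, the bracket in \eqref{TR}, with the omitted terms restored and divided by $dx^2$, is regular at $e$. This is the quadratic loop equation.

We write $G_{g,n}[y]$ for $\omega_{g,n}/dx_1\cdots dx_n$ on the first sheet, with $(x_1-x_2)^{-2}$ subtracted when $(g,n)=(0,2)$. For $(g,n)\ne(0,1)$, $G_{g,n}[y_M]$ is the genus $g$ part of $g_s^{2-n}\langle\prod_k\tr(M-x_k)^{-1}\rangle_{\rm conn}$ \cite{E04}. Invariance of $dM$ under $M\to M+\text{const}$ gives
\begin{align}
\oint_C\frac{dx'}{2\pi i}\,U'(x')\,G_{g,2}[y_M](x,x')=-\rho_g'(x)~.\label{ward}
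\end{align}

\subsection{Statement of the results}

Let $\nu_i$ be the differential $(\text{polynomial of degree}<r)\,dx/\sqrt Q$ with $\oint_{C_j}\nu_i=2\pi i\,\delta_{ij}$. Define
\begin{align}
y_t=y_0+t\,y_M~,\qquad dy_0=\sum_iN_i\nu_i=:\frac{p(x)\,dx}{\sqrt Q}~,\qquad y_0=N\log x+o(1)\quad(x\to\infty)~.
\end{align}
To the glueball values $S_i$ we attach the parameters
\begin{align}
N_ia_i=\frac1{2\pi i}\oint_{C_i}x\,dy_0+tS_i~,\qquad q_i=\exp\bigl(2y_0(e_i^\pm)/N_i\bigr)~,\label{aq}
\end{align}
with the branches of \eqref{weight}. We also put
\begin{align}
\Delta(t)=\prod_e(1+t\beta_e)~,\qquad \beta_e=\frac{dy_M}{dy_0}(e)=\frac{H(e)Q'(e)}{4p(e)}~.
\end{align}

Fix $t_0>0$. We shall prove that for sufficiently small $S_i\neq0$ and $|t|\le t_0$, the instanton series of every $R_g$ and ${\cal W}_g$ converges at the point \eqref{aq}, and that the following hold at fixed $S_i$.
\begin{itemize}
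\item[(A)] $R_0=-2\rho_0$ for every $t$, and the vacuum equations $\partial{\cal W}_0/\partial a_i=0$ are satisfied.
\item[(B)] For $g\ge1$, $\Delta(t)^{5g-1}R_g(x;t)$ is a polynomial in $t$, and the rational function $R_g$ satisfies \eqref{main}.
\item[(C)] For $g\geq1$, ${\cal W}_g$ is rational in $t$, and $t^{2g}{\cal W}_g\to\sum_iN_i\,\partial{\cal F}_g/\partial S_i$ as $t\to\infty$.
\end{itemize}
The vacua of the gauge theory are the points with $q_i^{N_i}=q$ for all $i$. We check in section 3.2 that for small $q$ all $\prod_iN_i$ of them are covered.

\section{Scalar correlation functions}

Define $G_n=\hbar^{2-2n}\langle J(x_1)\cdots J(x_n)\rangle_{\rm conn}$. In this section we show that $G_n=\sum_{g\ge0}\hbar^{2g}G_{g,n}$, where
\begin{align}
G_{0,1}=y_t-\tfrac12tU'~,\qquad G_{g,n}=G_{g,n}[y_t]\quad\text{otherwise}~.\label{scalar}
\end{align}

\subsection{Loop equation}

Take points $x_k$ outside the discs and parameters $\eta_k$ with $\eta_k^2=0$. In \eqref{weight} replace $tU'$ by $v=tU'+\sum_k\eta_k(x-x_k)^{-2}$. By \eqref{J}, this inserts $\exp(\sum_k\eta_kJ(x_k)/\hbar^2)$ up to normalization. On $D_i$ define
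\begin{align}
\Y_i=\exp\frac{\A_i(J+v/2)}{N_i}=\Pi_{Y_i}(x)E_i(x)~,\qquad
\Pi_Y=(x-a_i)\prod_{b\in Y}\Bigl(1-\frac{\hbar_i^2}{(x-b)^2}\Bigr)~.
\end{align}
The factor $E_i$ is holomorphic and nonzero on $D_i$, and it does not depend on $Y_i$. The function $\Pi_Y$ has simple zeros at the addable boxes and simple poles at the removable ones. The hook formula gives \cite{Ke}
\[
\Res_{x=b}\Pi_Y^{-1}=\frac{h(Y)}{h(Y+b)}~,\qquad \Res_{x=b}\Pi_{Y+b}=-\hbar_i^2\,\frac{h(Y+b)}{h(Y)}~.
\]
Adding $b$ to $Y_i$ multiplies the weight by $q_i\hbar_i^{-2}E_i(b)^{-2}h(Y_i)^2/h(Y_i+b)^2$. Hence the pole of $\Y_i$ for $Y_i+b$ cancels the pole of $q_i\Y_i^{-1}$ for $Y_i$. This is the mechanism of Nekrasov's Dyson--Schwinger equations \cite{Nqq}. Writing $[\,\cdot\,]_i$ for the negative part of the Laurent series on $C_i$, we obtain
\begin{align}
\bigl[\langle\Y_i\rangle+q_i\langle\Y_i^{-1}\rangle\bigr]_i=0~.\label{loop}
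\end{align}
The cumulant expansion expresses both terms through the $G_n$:
\begin{align}
\log\langle\Y_i^{\pm1}\rangle=\pm\frac{\A_iv}{2N_i}
+\sum_{k\ge1}\sum_I\frac{(\pm1)^k\hbar^{2k-2}}{k!\,N_i^k}\,\eta_I\,
(\A_i^{\otimes k}G_{k+|I|})(x,\dots,x,x_I)~.\label{cum}
\end{align}
Here $I$ runs over subsets of the sources, $\eta_I=\prod_{l\in I}\eta_l$, and $\A_i$ acts on the first $k$ arguments.

Let ${\cal H}$ be the Banach space of functions $\psi=\sum_i\psi_i$, where $\psi_i$ is a series in $(x-c_i)^{-k}$, $k\ge2$, converging absolutely on $C_i$. Let ${\cal H}'$ be the same space with $k\ge1$. Apart from the terms $N_i\log(x-a_i)$ in $G_1$, each coefficient of $G_n$ lies in ${\cal H}$ in each variable. For $y=\sum_jN_j\log(x-a_j)+tU'/2+\psi$ put $w_i=e^{y/N_i}$ and define
\begin{align}
{\cal K}:{\cal H}\to{\cal H}'~,\qquad({\cal K}\phi)_i=N_i^{-1}\bigl[(w_i-q_i/w_i)\phi\bigr]_i~.
\end{align}
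At $q_i=0$ and $\psi=0$ we have $w_i=(x-a_i)E_i^0$, with $E_i^0$ holomorphic and nonzero. The resulting operator ${\cal K}_0$ is invertible: ${\cal K}_0\phi=\xi$ is solved by $\phi_i=N_i(x-a_i)^{-1}[\xi_i/E_i^0]_i$.

We first exclude negative powers of $\hbar$. Let $G_n^{(d)}$ be the part of total degree $d$ in the $q_i$. For $d=0$ it is regular in $\hbar$. For $d\ge1$ it is $O(\hbar^{2-2d})$ for all $n$, since a box costs $\hbar^{-2}$ in the weight and contributes $O(\hbar^2)$ to $J$. Suppose that all lower degrees are regular, and that the lowest power occurring in any $G_n^{(d)}$ is $\hbar^s$ with $s<0$. Take the least $n$ for which it occurs. The coefficient of $\hbar^s\eta_1\cdots\eta_{n-1}$ in the degree $d$ part of \eqref{loop} says that ${\cal K}_0$ annihilates the $\hbar^s$ term of $G_n^{(d)}$. This is a contradiction. Transposing all diagrams shows that $G_n$ is even in $\hbar$, so the genus expansion exists.

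Next we prove convergence. At order $\hbar^0\eta^0$, \eqref{loop} reads
\begin{align}
[w_i+q_i/w_i]_i=0~,\qquad y=G_{0,1}+\tfrac12tU'~.\label{planar}
\end{align}
By the implicit function theorem it has a unique small solution $\psi\in{\cal H}$ for small $q_i$ and $a_i-c_i$, uniformly in $|t|\le t_0$. This solution is holomorphic in the parameters. Its Taylor series in the $q_i$ is the instanton series, because \eqref{planar} also has a unique formal solution. After shrinking the neighbourhood, ${\cal K}$ is invertible at this solution.

The coefficient of $\hbar^{2g}\eta_1\cdots\eta_n$ in \eqref{loop} has the form
\begin{align}
{\cal K}\,G_{g,n+1}(\,\cdot\,,x_I)=\text{an expression in the }G_{g',n'}\text{ with }2g'+n'\le2g+n~.\label{lin}
\end{align}
By induction every $G_{g,n}$ converges in the same neighbourhood, and \eqref{lin} determines it uniquely. The right side contains derivatives of lower functions on $C_i$. To control them, one runs the induction for all radii of the discs in an interval $(\varrho/2,\varrho]$, so that the lower functions are known to be holomorphic near each contour.

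\subsection{Planar solution}

We now show that $y_t$ solves \eqref{planar}. The function
\[
\psi=y_0-t\rho_0-\sum_jN_j\log(x-a_j)
\]
is single valued outside the cuts and vanishes at infinity. By \eqref{aq} its integral over each $C_i$ vanishes, so $\psi\in{\cal H}$. Also $\psi\to0$ and $a_i\to c_i$ as $S\to0$.

The period of $dy_t$ on $C_i$ is $2\pi iN_i$. Hence $w_i=e^{y_t/N_i}$ is holomorphic and nonzero on the annulus in $\Sigma$ above $D_i$. Since $dy_t$ is odd, the product $w_i(z)w_i(\sigma z)$ is constant. At $e_i^\pm$, where $y_M=0$, it equals the $q_i$ of \eqref{aq}. Therefore $\chi_i=w_i+q_i/w_i$ is a holomorphic function of $x\in D_i$, which is \eqref{planar}. It follows that $q_i=-\oint_{C_i}w_i\,dx\big/\oint_{C_i}w_i^{-1}dx$, which tends to zero with $S$. So $y_t$ is the small solution of section 3.1.

As $S\to0$, $\chi_i$ tends to $(x-c_i)E_i^0$. By Rouch\'e's theorem,
\begin{align}
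(w_i-q_i/w_i)^2=\chi_i^2-4q_i\label{disc}
\end{align}
has exactly two zeros in $D_i$. They are $e_i^\pm$, and so they are simple. Consequently $dy_t(e)\ne0$, and the recursion \eqref{TR} is defined for $y_t$. Taking $t=0$ shows $p(e)\ne0$, so each $\beta_e$ is finite and nonzero.

At $t=0$ and to leading order in $S$, we have
\[
16q_i\simeq E_i^0(c_i)^2(e_i^+-e_i^-)^2~,\qquad 16S_i\simeq U''(c_i)(e_i^+-e_i^-)^2~.
\]
Thus the holomorphic map $(S_i)\mapsto(q_i)$ is invertible near the origin, and each choice of roots $q_i=q^{1/N_i}$ gives one point. At such a point $P=e^{y_0}+qe^{-y_0}$ is holomorphic in every disc, so it is a polynomial of degree $N$. Moreover $P^2-4q$ is $Q$ times a square. This is the factorization that characterizes the vacua \cite{CIV}.

\subsection{Computation at higher genus}

Since \eqref{lin} has a unique solution, \eqref{scalar} follows once the functions $G_{g,n}[y_t]$ are shown to satisfy \eqref{loop}. They lie in ${\cal H}$ by the properties listed after \eqref{TR}. Insert them into \eqref{cum}. Under $\sigma$ the two terms of \eqref{loop} are exchanged, because the $\omega_{g,n}$ are odd and
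\[
B(z,z')+B(\sigma z,z')=\frac{dx\,dx'}{(x-x')^2}~.
\]
At each order the sum of the two terms is therefore meromorphic in $x\in D_i$, with poles at most at $e_i^\pm$. It remains to exclude these poles. This is an instance of the fact that the linear and quadratic loop equations imply all higher ones (\cite{DKPS}, \cite[Proposition 5.5]{ABDKS}). We give a short proof in the form needed here.

Fix $e=e_i^\pm$. Introduce a formal field $j(z)$ whose connected correlators are
\[
\sum_g\hbar^{2g-2+n}\,\omega_{g,n}/dx_1\cdots dx_n~,
\]
with $\omega_{0,1}$ and $\omega_{0,2}$ replaced by their odd parts $(y_t-y_t(e))dx$ and $B-\frac12dx\,dx'/(x-x')^2$. The singular contraction is $j(x)j(x')\sim\frac12(x-x')^{-2}$, and normal ordering omits it. Comparison with \eqref{cum} gives
\begin{align}
\langle\Y_i\rangle+q_i\langle\Y_i^{-1}\rangle=2w_i(e)\,
\frac{\bigl\langle:\!\cosh\int_{x-\delta/2}^{x+\delta/2}j\!:\,e^{\sum_k\eta_kj(x_k)/\hbar}\bigr\rangle}
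{\bigl\langle e^{\sum_k\eta_kj(x_k)/\hbar}\bigr\rangle}~,\qquad\delta=\hbar_i~.\label{cosh}
\end{align}

Let $O$ be a normal ordered even polynomial in the fields $j_m=\partial^{m-1}j/(m-1)!$, $m\geq1$. Call $O$ \emph{regular} if $\langle O(x)\prod_kj(z_k)\rangle$ has no pole at $x=e$, for any number of further points $z_k$ away from the ramification points. The quadratic loop equation says that $T=\,:\!j^2\!:$ is regular.

If $O$ is regular, so is every coefficient in the expansion $T(x')O(x)=\sum_m(x'-x)^{m-2}L_{-m}O(x)$. Indeed, at each order in $\hbar$, $\langle T(x')O(x)\prod_kj(z_k)\rangle$ is meromorphic near $(e,e)$, with poles at most on $x'=e$, $x=e$ and $x=x'$. There is no pole on $x'=e$, because $T$ is regular and $O(x)$ is obtained from fields $j(z)$ by derivatives and point splitting. For the same reason there is none on $x=e$. The Laurent coefficients in $x'-x$ are then regular at $x=e$.

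For $m\geq1$, Wick's theorem gives
\[
L_{-m}=\sum_{k+l=m}j_kj_l+\sum_{l\ge1}l\,j_{m+l}\frac{\partial}{\partial j_l}~.
\]
Put $\Theta=\int_x^{x+\delta}j=\sum_m\delta^mj_m/m$. Then
\begin{align}
\sum_{m\ge1}\delta^mL_{-m}e^{\Theta}=\delta^2\bigl((\partial_\delta\Theta)^2+\partial_\delta^2\Theta\bigr)e^\Theta=\delta^2\partial_\delta^2e^\Theta~.
\end{align}
The $L_{-m}$ preserve parity, so the coefficients of $\cosh\Theta=\sum_k\delta^kO_k$ obey
\begin{align}
k(k-1)O_k=\sum_{m=1}^kL_{-m}O_{k-m}~,\qquad O_0=1~,\quad O_1=0~.
\end{align}
By induction all $O_k$ are regular. Shifting $x$ by $-\delta/2$ only introduces derivatives of them.

Finally set $\delta=u\hbar$ on the right side of \eqref{cosh}. At a given order in $\hbar$ and $\eta$, the result is a combination of $e^{\pm u(y_t-y_t(e))}$ with coefficients polynomial in $u$. Its polar part at $e$ is entire in $u$, and we have just shown that all its Taylor coefficients vanish. It therefore vanishes at $u=1/N_i$. This proves \eqref{scalar}.

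\section{Glueball one-point functions}

By \eqref{trace} and \eqref{J}, $\Tr W(\varphi)=\frac1{2\pi i}\oint_CU\,dJ$. Applying \eqref{glue} with $f=\A^{-1}\log(x-\varphi)$ and integrating by parts, we find
\begin{align}
\partial_xR_g(x;t)=2\oint_C\frac{dx'}{2\pi i}\,U'(x')\,G_{g,2}[y_t](x,x')~,\qquad R_g(\infty;t)=0~.\label{Rg}
\end{align}

\subsection{An example}

Take $U=mx^2/2$ in the maximally confining phase $r=1$. With $x=\Lambda(z+1/z)$ and $\kappa=tm\Lambda/N$ we have
\[
y_t=N\Bigl(\log\Lambda z+\frac\kappa2\bigl(z-z^{-1}\bigr)\Bigr)~,\qquad S=m\Lambda^2~,\qquad q_1=\Lambda^2~,\qquad a=\kappa\Lambda~.
\]
Put $X=x/\Lambda$. The two residues in \eqref{TR} give
\begin{align}
G_{1,1}=-\frac1{16N\Lambda^2\sqrt{X^2-4}}\sum_\pm\frac1{1\pm\kappa}
\biggl[\frac{\pm1}{(X\mp2)^2}-\frac{2\pm3\kappa}{6(1\pm\kappa)(X\mp2)}\biggr]~.\label{G11}
\end{align}
Its integral is $\int_\infty^xG_{1,1}\,dx=\phi/(N\Lambda)$, where, with $\zeta=\sqrt{(X+2)/(X-2)}$,
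\begin{align}
\phi=\frac1{384}\sum_\pm\frac{\pm1}{1\pm\kappa}\Bigl[\zeta^{\pm3}-1-\frac{7\pm9\kappa}{1\pm\kappa}\bigl(\zeta^{\pm1}-1\bigr)\Bigr]~.
\end{align}

Here $\Tr W$ is a constant plus $m\hbar^2|Y|/N$. Hence $\partial_xR=-(2m/N)\,q_1\partial_{q_1}G_1$, with the derivative taken at fixed $a$ and $t$. To vary $q_1$ we move the centre of the cut to $c$. Shifting the Gaussian only rescales $q_1$, so \eqref{G11} still holds, with
\[
X=(x-c)/\Lambda~,\qquad a=c+\kappa\Lambda~,\qquad q_1=\Lambda^2e^{tmc/N}~.
\]
It follows that $q_1\partial_{q_1}=(1-\kappa^2)^{-1}(\frac12\Lambda\partial_\Lambda-\kappa\Lambda\partial_c)$, and at $c=0$ we obtain
\begin{align}
R_1(x;t)=\frac{m}{N^2\Lambda(1-\kappa^2)}\bigl[1-\kappa\partial_\kappa+(X-2\kappa)\partial_X\bigr]\phi~.
\end{align}
This is rational in $t$, with poles of order four at the zeros of $\Delta=1-\kappa^2$. Its two ends are
\begin{align}
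R_1(x;0)=-\frac{m\Lambda^2(x^2+8\Lambda^2)}{6N^2(x^2-4\Lambda^2)^{5/2}}~,\qquad
\lim_{t\to\infty}t^2R_1(x;t)=-\frac{2\Lambda^2}{m(x^2-4\Lambda^2)^{5/2}}~.
\end{align}

The second expression is $-2\rho_1$ for the Gaussian matrix model. To compare the first with \cite{KM}, set $N=m=1$ and $\Lambda^2=q$, and undo the operator $\A^{-1}$. Since $R_0=-x+\sqrt{x^2-4q}$, the $\hbar^2$ term of $\A R$ is
\[
R_1(x;0)+\frac1{24}R_0''=-\frac{q(x^2+2q)}{3(x^2-4q)^{5/2}}~.
\]
This is exactly the correction computed in \cite{KM}. Both entries of \eqref{puzzle} are thus recovered.

\subsection{General superpotentials}

At genus zero, $G_{0,2}[y]$ does not depend on $y$. Comparing \eqref{Rg} with \eqref{ward} gives $R_0=-2\rho_0$.

For the vacuum equations, differentiate the planar solution with respect to $a_i$ at fixed $q_j$ and $t$. On $C_j$ we have $\partial_{a_i}y=N_j\,\partial_{a_i}\chi_j/(w_j-q_j/w_j)$. By \eqref{disc}, $y_M\partial_{a_i}y$ extends holomorphically to every disc. Also $\rho_0\,\partial_{a_i}y=O(x^{-2})$ at infinity. Therefore
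\begin{align}
\frac{\partial{\cal W}_0}{\partial a_i}=-\oint_C\frac{dx}{2\pi i}\,U'\partial_{a_i}y
=-2\oint_C\frac{dx}{2\pi i}\,(y_M+\rho_0)\,\partial_{a_i}y=0~.
\end{align}
This proves (A).

The reason for the choice \eqref{aq} is that $\Sigma$ and $B$ do not depend on $t$. Expand
\[
y_t-y_t(e)=\sum_{k\ge0}y_{e,k}\,(x-e)^{k+1/2}~.
\]
Each $y_{e,k}$ is affine in $t$, and $y_{e,0}$ is a nonzero multiple of $1+t\beta_e$. By \eqref{TR}, for $2g-2+n>0$ the form $\omega_{g,n}$ is a polynomial in the $y_{e,k}$ with $k\ge1$ and in the $y_{e,0}^{-1}$. It is homogeneous of degree $2-2g-n$ in $y$.

The graph formula of \cite{DOSS} bounds the denominators. It writes $\omega_{g,n}$ as a sum over stable graphs of genus $g$ with $n$ legs, with $\psi$-class intersection numbers at the vertices. Each factor $y_{e,k}$ with $k\geq1$ is an extra marked point carrying $\psi^{k+1}$. For dimensional reasons there are at most $3g-3+n$ such factors. By homogeneity each term then contains at most $5g-5+2n$ factors $y_{e,0}^{-1}$. Hence $\Delta^{5g-5+2n}G_{g,n}$ is a polynomial in $t$.

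Homogeneity also gives $G_{g,n}[y_t]=t^{2-2g-n}G_{g,n}[y_M+t^{-1}y_0]$. Since $dy_M(e)\ne0$, we conclude that
\begin{align}
\lim_{t\to\infty}t^{2g-2+n}G_{g,n}=G_{g,n}[y_M]~.\label{limit}
\end{align}
So every connected correlator of the matrix model is a limit of instanton correlators. Now take $n=2$ and insert \eqref{limit} into \eqref{Rg}. By \eqref{ward}, $t^{2g}\partial_xR_g\to-2\rho_g'$, and integration from infinity proves (B).

The polynomial $\Delta^{5g-1}R_g$ has degree at most $d_g=2r(5g-1)-2g$, and \eqref{main} identifies its top coefficient. This gives the relation between the two genus expansions without any limit:
\begin{align}
\rho_g(x)=-\frac12\Bigl(\prod_e\beta_e\Bigr)^{1-5g}\,\frac1{d_g!}\,
\frac{d^{d_g}}{dt^{d_g}}\Bigl[\Delta(t)^{5g-1}R_g(x;t)\Bigr]_{t=0}~.\label{finite}
\end{align}
By \eqref{aq}, each $d/dt$ acts as $\sum_i(S_i/N_i)\,\partial/\partial a_i$ plus a connected insertion of $-\Tr V(\varphi)/\hbar^2$. The right side of \eqref{finite} therefore involves only finitely many correlators of the theory with no tree-level prepotential, and each is a convergent instanton series.

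\section{Higher genus correction to the superpotential}

The average $\langle\Tr W(\varphi)\rangle$ is the microscopic superpotential of \cite{Fer}. For $g\ge1$ its coefficients are ${\cal W}_g=-\frac1{2\pi i}\oint_CU'\omega_{g,1}$, where $\omega_{g,1}$ is computed from $y_t$. They are rational in $t$ by section 4.2. We may replace $U'$ by $2y_M$, because $\rho_0\,\omega_{g,1}$ has no residue at infinity. The form $y_M\omega_{g,1}$ is even, so the residue theorem on $\Sigma$ gives
\begin{align}
{\cal W}_g=-\sum_e\Res_ey_M\,\omega_{g,1}~.
\end{align}

The quadratic loop equation says that
\[
2(y_t-y_t(e))G_{g,1}+G_{g-1,2}(x,x)+\sum_{h=1}^{g-1}G_{h,1}G_{g-h,1}
\]
is regular at $e$. The last two terms form a rational function of $x$ which is $O(x^{-4})$ at infinity and has poles only at the branch points. Its residues sum to zero, and hence $\sum_e\Res_ey_t\,\omega_{g,1}=0$. It follows that
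\begin{align}
{\cal W}_g=\frac1t\sum_e\Res_ey_0\,\omega_{g,1}~.\label{Wg}
\end{align}

Let $\Gamma_i$ be the path from infinity on the second sheet to infinity on the first, passing through the $i$-th cut. Comparing residues and periods shows that $\int_{\Gamma_i}B=-\nu_i$. We also have the reproducing property
\[
\omega_{g,1}(z_0)=\sum_e\Res_{z=e}\Bigl(\int_e^zB(z_0,\cdot)\Bigr)\omega_{g,1}(z)~.
\]
Integrating it over $z_0\in\Gamma_i$ turns \eqref{Wg} into ${\cal W}_g=-t^{-1}\sum_iN_i\int_{\Gamma_i}\omega_{g,1}$. In the matrix model these periods are the derivatives with respect to the filling fractions \cite{CE,EO}. In our conventions $\partial{\cal F}_g/\partial S_i=-\int_{\Gamma_i}\omega_{g,1}[y_M]$. Using \eqref{limit} we obtain (C):
\begin{align}
\lim_{t\to\infty}t^{2g}\,{\cal W}_g(t)=\sum_iN_i\frac{\partial{\cal F}_g}{\partial S_i}~.\label{OV}
\end{align}
The right side is the genus $g$ graviphoton correction to the glueball superpotential of Ooguri and Vafa \cite{OV}. The equality holds for arbitrary small $S_i$, since the $q_i$ were kept independent.

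In the Gaussian example \eqref{G11} gives
\begin{align}
{\cal W}_1=-\frac{m(1-2\kappa^2)}{24N(1-\kappa^2)^2}=-\frac m{24N}\bigl(1-\kappa^4+\cdots\bigr)~.
\end{align}
The two terms shown agree with a direct sum of \eqref{weight} over diagrams with at most two boxes. At the other end $t^2{\cal W}_1\to N/(12S)$, as required by ${\cal F}_1=\frac1{12}\log S$.

All our statements hold genus by genus. The point $t=\infty$ is reached by continuing rational functions beyond the domain where the instanton series converge. We make no claim about effects that are non-perturbative in $\hbar$ or $g_s$.

\end{document}
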